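\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\mc}{\mathcal}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}

\title{Vertex Gaps for Cubical Pseudomanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $d\geq 3$, it is shown that a $d$-dimensional cubical pseudomanifold other than the boundary of a cube has at least $3\cdot 2^d$ vertices. All vertex numbers below $2^{d+2}$ are determined, and for $d\geq4$ the normal pseudomanifolds in this range are classified. Gaps are shown to persist beyond it: the ratios $f_0(\K)/2^{\dim \K}$, taken over all pure cubical complexes of all dimensions, form a well-ordered set.
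\end{abstract}

\section{Introduction}

This paper asks how many vertices a cubical pseudomanifold can have. In the simplicial setting the answer is immediate: a $d$-dimensional pseudomanifold has at least $d+2$ vertices, and every larger number is attained by a sphere. Having few vertices does restrict the topology. Brehm and K\"uhnel \cite{BK} showed that a combinatorial $d$-manifold with fewer than $3d/2+3$ vertices is a sphere, and that for $d\geq3$ one with fewer than $2d+3$ vertices is simply connected.

Cubical polytopes behave differently. Blind and Blind proved that a cubical $(d+1)$-polytope has at least $2^{d+1}$ vertices \cite{BB90}, and they asked which larger numbers occur \cite{BB94}. For $d\geq3$ they listed the cubical $(d+1)$-polytopes with fewer than $2^{d+2}$ vertices \cite{BB95}, and later the cubical $d$-spheres whose vertices all have degree at most $d+2$ \cite{BB98}.

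Klee \cite{Kl} extended the bound $2^{d+1}$ from polytopes to all $d$-dimensional cubical pseudomanifolds with $d\geq2$. Recently Folkerts \cite{Fo} proved Jockusch's lower bound conjecture, which bounds the other face numbers of a cubical polytope in terms of its number of vertices, and extended these bounds to homology manifolds. Neither result says which vertex numbers above $2^{d+1}$ are possible.

Our first goal is to answer this question up to twice Klee's bound. For $d\geq4$, the numbers below $2^{d+2}$ that occur are exactly
\[
2^{d+2}-2^j\quad(0\leq j\leq d+1)\qquad\text{and}\qquad 2^{d+2}-3,
\]
and for $d=3$ the only addition is $27$ (Corollary \ref{spectrum}). In particular, once the boundary of the cube is set aside, Klee's bound improves to $3\cdot2^d$ (Corollary \ref{second}). These facts come from a classification (Theorem \ref{main}). For $d\geq4$, a normal pseudomanifold with fewer than $2^{d+2}$ vertices is either the boundary of one of the polytopes of Blind and Blind, or a sphere bundle over the circle with exactly $3\cdot2^d$ vertices. This is a sharp cubical counterpart of the Brehm--K\"uhnel theorems.

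Our second goal is to show that the gaps never stop. For every real $x$ there is an $\varepsilon>0$, independent of $d$, such that no pure $d$-dimensional cubical complex has strictly between $x2^d$ and $(x+\varepsilon)2^d$ vertices (Theorem \ref{wellorder}). To our knowledge this is new even for polytopes. For subcomplexes of a cube of dimension $d+k$, with $k$ fixed, it is a reformulation of Tantau's theorem \cite{Ta} on the satisfaction probabilities of $k$-CNF formulas, which builds on work of Akmal and Williams \cite{AW}. We borrow the use of sunflowers from that setting; the new difficulty is that there is no ambient cube. Our proof gives no value for $\varepsilon$, and we do not list the vertex numbers above $2^{d+2}$.

Section \ref{notation} contains definitions, examples, and the results that we quote. In Section \ref{links} we determine the vertex links of pseudomanifolds with few vertices, and in Section \ref{classification} we prove the classification. Section \ref{gaps}, which is independent of Sections \ref{links} and \ref{classification}, proves Theorem \ref{wellorder}.

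\section{Definitions and Preliminary Results}\label{notation}

We identify the $n$-cube $C^n$, and each of its faces, with its set of vertices. As in \cite{Kl}, a \textit{cubical complex} is a family of subsets of a vertex set, called \textit{faces}, that contains the empty set and all singletons, is closed under intersection, and in which the faces below any nonempty face form the face poset of a cube. Complexes are finite unless we say otherwise, and $f_0$ denotes the number of vertices.

A pure cubical or simplicial complex is a \textit{pseudomanifold} if every ridge (face of codimension one) lies in exactly two facets. Its \textit{strong components} are generated by the classes of facets that can be reached from one another by crossing ridges. It is \textit{normal} if any two facets containing a face $G$, possibly empty, are connected by crossing ridges that contain $G$. Connected closed manifolds are normal. If $\tau$ is a codimension-two face of a facet $F$, then crossing the ridges that contain $\tau$ leads around a cycle of facets through $F$. The length of this cycle is the \textit{degree} of $\tau$ in $F$.

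The \textit{link} $\lk(v)$ of a vertex $v$ of a cubical complex is the simplicial complex whose vertices are the edges, or \textit{directions}, at $v$, and whose faces correspond to the faces containing $v$. For $\sigma\in\lk(v)$, we write $v+\sigma$ for the vertex antipodal to $v$ in the corresponding face. Let $\st(v)$ be the set of vertices that share a face with $v$. Two vertices are antipodal in at most one face; this is the observation behind \cite[Lemma 3.1]{Kl}. It shows that $\sigma\mapsto v+\sigma$ is a bijection from $\lk(v)$ to $\st(v)$. Writing $\#\Delta$ for the number of faces of $\Delta$, the empty face included, we get
\begin{equation}\label{star}
|\st(v)|=\#\lk(v).
\end{equation}
We write $\partial X$ for the boundary of the simplex on a set $X$, and call $v$ \textit{simple} if $\lk(v)$ has this form.

Two families of examples will appear. For the first, divide the facets of $C^{d+2}$ into two nonempty classes $A$ and $B$. Let $\M(A,B)$ be the complex whose facets are the nonempty intersections $a\cap b$ with $a\in A$ and $b\in B$. Suppose that $p$ pairs of opposite facets lie in $A$, that $q$ pairs are split, and that $r$ pairs lie in $B$. We then also write $\M_{p,q,r}$, and note that $\M_{p,q,r}\cong\M_{r,q,p}$.

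If a vertex $x$ of $C^{d+2}$ lies in $\alpha(x)$ members of $A$ and $\beta(x)$ members of $B$, then $x$ belongs to $\M(A,B)$ exactly when both numbers are positive. Its link is then $\partial X*\partial Y$ with $|X|=\alpha(x)$ and $|Y|=\beta(x)$. The complexes
\[
\mc E_r:=\M_{0,d+2-r,r}\qquad(0\leq r\leq d+1)
\]
are the boundaries of the elementary cubical polytopes of \cite{BB95}. We have $f_0(\mc E_0)=2^{d+2}-2$ and $f_0(\mc E_r)=2^{d+2}-2^r$ for $r\geq1$, while $f_0(\M_{p,q,r})=2^{d+2}$ for $p,r\geq1$. If $p=1$ and $q\geq1$, the vertices with $\alpha(x)=1$ form two $r$-dimensional faces, which we call the \textit{ends}. With intervals subdivided at the integers,
\[
\mc E_{d+1}=\partial C^{d+1},\qquad \mc E_d=\partial(C^d\times[0,2]),\qquad \M_{1,1,d}=\partial(C^d\times[0,3]).
\]

For the second family, let $\gamma$ be a symmetry of $C^d$. The \textit{tube} $\mc T_\gamma$ is obtained from $(\partial C^d)\times[0,3]$ by identifying $(x,3)$ with $(\gamma x,0)$. It is an $\mathbb S^{d-1}$-bundle over the circle with $3\cdot2^d$ vertices.

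We will use the following results.

\begin{theorem}[Klee {\cite[Theorem 3.2]{Kl}}]\label{klee}
A cubical pseudomanifold of dimension $d\geq2$ has at least $2^{d+1}$ vertices.
\end{theorem}

\begin{theorem}[Frankl--F\"uredi \cite{FF}; see also \cite{BD}]\label{ff}
Let $T$ be a family of triples in a finite set $U$ such that every four points of $U$ contain zero or two members of $T$. Then one of the following holds.
\begin{enumerate}
\item $U$ can be placed on the unit circle, with no two points antipodal, so that $T$ consists of the triples whose convex hull contains the origin.
\item There is a surjection from $U$ to the vertices of the six-vertex projective plane such that $T$ consists of the triples mapped onto its ten triangles.
\end{enumerate}
\end{theorem}

\begin{theorem}[Stanley \cite{St}, Kalai \cite{Ka}]\label{lbt}
The $h$-vector of a simplicial $d$-polytope is symmetric and unimodal. If $d\geq4$ and $h_2=h_1$, then the polytope is stacked.
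\end{theorem}

For $d\geq3$, the boundary of the stacked $d$-polytope with $d+3$ vertices will be denoted by $\Sigma_d$. It is the boundary of the join of a simplex on a set $W$ of size $d-1$ with a path $P=p_1p_2p_3p_4$. Its facets are $W\cup\{p_1\}$, $W\cup\{p_4\}$, and the unions of a facet of $\partial W$ with an edge of $P$.

Finally, by \cite[Section 6.2]{Gr}, exactly two simplicial $4$-polytopes have seven vertices and $h_2=4$. Their boundaries are the join $\Gamma_1$ of a $3$-cycle and a $4$-cycle, and the sphere $\Gamma_2$ obtained by stacking a vertex on a facet of the join of two $3$-cycles.

\section{Vertex Links}\label{links}

By Equation \eqref{star}, a complex with few vertices has links with few faces. We therefore begin by counting the faces of a $(d-1)$-dimensional simplicial pseudomanifold $\Delta$.

Recall that $\#\Delta\geq2^{d+1}-1$; see the proof of \cite[Theorem 3.2]{Kl}. Applying this to links, we see that each vertex $y$ lies in at least $2^d-1$ faces. Any other vertex $y'$ lies in a facet that avoids $y$, so at least $3\cdot2^{d-1}-1$ faces contain $y$ or $y'$.

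\begin{lemma}\label{count}
Let $\Delta$ be a $(d-1)$-dimensional simplicial pseudomanifold with $m$ vertices, where $d\geq2$.
\begin{enumerate}
\item If $m=d+2$, then $\Delta=\partial X*\partial Y$ with $|X|,|Y|\geq2$, and $\#\Delta\geq3(2^d-1)$.
\item If $m=d+3$, then $\#\Delta\geq2^{d+2}-5$. If also $\#\Delta<2^{d+2}$, then $\Delta$ is the boundary of a polytope.
\item If $m\geq d+4$ and $\Delta$ has one strong component, then $\#\Delta\geq9\cdot2^{d-1}-7$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $m=d+2$, the complements of the facets form a graph in which every three points span zero or two edges. Such a graph is complete bipartite, which gives the join. It has $(2^{|X|}-1)(2^{|Y|}-1)\geq3(2^d-1)$ faces.

If $m=d+3$, the complements of the facets satisfy the hypothesis of Theorem \ref{ff}, and $\#\Delta$ is the number of sets that contain one of them. In the second case of that theorem, at least half of all sets do, since $32$ of the $64$ vertex sets of the projective plane contain a triangle. Hence $\#\Delta\geq2^{d+2}$. In the first case we have a Gale diagram of a polytope with boundary $\Delta$. By Theorem \ref{lbt}, $h_i\geq3$ for $0<i<d$, so
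\begin{equation}\label{hsum}
\#\Delta=\sum_{i=0}^d h_i2^{d-i}\geq2^{d+2}-5.
\end{equation}

We prove the third statement by induction on $d$; it is clear for $d=2$. Let $d\geq3$. Choose a vertex $x$ and a strong component $\Lambda$ of its link so that the number $k$ of vertices of $\Lambda$ is as large as possible. The cone $x*\Lambda$ has $2\#\Lambda$ faces.

If $k=d$, then all degrees in $\Delta$ equal $3$. The facets adjacent to a given facet then share one new vertex, so $\Delta$ is the boundary of a simplex, which is not the case. If $k=d+1$, two vertices lie outside the cone, and
\[
\#\Delta\geq6(2^{d-1}-1)+3\cdot2^{d-1}-1=9\cdot2^{d-1}-7.
\]
If $k=d+2$, one vertex lies outside the cone, and $\#\Delta\geq2(2^{d+1}-5)+2^d-1\geq9\cdot2^{d-1}-7$.

Suppose that $k\geq d+3$. Take a maximal family of facets outside the cone that is connected through ridges. Its boundary modulo $2$ is a nonzero cycle supported on $\Lambda$, and so is all of $\Lambda$. The family thus covers at least $d+3$ vertices. It therefore has at least four facets and three shared ridges, none of which lies in the cone. By induction, $\#\Delta\geq2(9\cdot2^{d-2}-7)+7$.
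\end{proof}

\begin{lemma}\label{smalllinks}
Let $\Delta$ be a $(d-1)$-dimensional simplicial pseudomanifold with $d\geq3$ and $\#\Delta<\min\{2^{d+2},\,9(2^{d-1}-1)\}$. Then $\Delta$ is one of the following:
\begin{enumerate}
\item[(a)] the boundary of a simplex;
\item[(b)] $\partial X*\partial Y$ with $|X|,|Y|\geq2$;
\item[(c)] $\partial X\cup\partial Y$ with $|X|=|Y|=d+1$ and $|X\cap Y|\leq d-2$;
\item[(d)] $\Sigma_d$, with $d\geq4$.
\end{enumerate}
\end{lemma}
\begin{proof}
With at most $d+2$ vertices we get (a) or (b). With $d+3$ vertices, $\Delta$ is polytopal, and $d\neq3$ because $\#\Delta\geq27$ in that case. If $h_2\geq4$, then unimodality adds at least $2^{d-1}-4$ to the bound \eqref{hsum}, giving $9(2^{d-1}-1)$. Thus $h_2=h_1$ and $\Delta=\Sigma_d$.

Now suppose that there are at least $d+4$ vertices, and that the largest strong component has $k$ of them. Lemma \ref{count} excludes $k\geq d+4$. If $k=d+3$, a vertex outside this component gives $\#\Delta\geq2^{d+2}-5+2^d-1$. If $k=d+2$, two such vertices give $\#\Delta\geq3(2^d-1)+3\cdot2^{d-1}-1$. Both numbers are at least $2^{d+2}$.

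So all strong components are boundaries of simplices. Two of them share no ridge, and hence share at most $d-2$ vertices. Three of them would have at least $3(2^{d+1}-1)-3\cdot2^{d-2}>2^{d+2}$ faces. This leaves (c).
\end{proof}

The minimum in Lemma \ref{smalllinks} is $27$ for $d=3$, is $63$ for $d=4$, and is $2^{d+2}$ for $d\geq5$. The next lemma recovers the one value that is lost in dimension four.

\begin{lemma}\label{sixtythree}
In a normal $4$-dimensional cubical pseudomanifold with $63$ vertices, every vertex link has fewer than $63$ faces.
\end{lemma}
\begin{proof}
By Lemma \ref{count} and Equation \eqref{hsum}, every link has at most seven vertices, and a link with seven is $\Sigma_4$, $\Gamma_1$ or $\Gamma_2$. Suppose that $\#\lk(v)=63$. Then $\lk(v)$ is $\Gamma_1$ or $\Gamma_2$, and $\st(v)$ contains every vertex. Choose an edge $e=vw$ that is adjacent in $\lk(v)$ to the six other directions. Then $e$ is also adjacent to six other directions in $\lk(w)$.

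Let $Z$ be the set of vertices that lie in no face containing $e$. For $u\in\{v,w\}$, call an edge a \textit{$u$-edge} if it lies in a face containing $u$. A $u$-edge that leaves $Z$ ends at a vertex $u+\rho$, with $\rho$ in the link of $e$. So an edge that leaves $Z$ is never both a $v$-edge and a $w$-edge.

Suppose that $\lk(w)=\Gamma_1$. Then the link of $e$ is an octahedron, which forces $\lk(v)=\Gamma_1$. In both links $e$ lies on the $3$-cycle, and $Z$ corresponds to the faces containing the other two vertices of that cycle. Hence two $v$-edges leave $Z$ from each of its vertices. One vertex of $Z$ has six $w$-edges, and so has eight edges in all, which is impossible.

Otherwise $\lk(w)$ arises by stacking a vertex $y$ on a facet $\rho\cup\{e\}$ of a smaller sphere. The vertices $z_1=w+\rho$ and $z_2=w+(\rho\cup\{y\})$ are adjacent and lie in $Z$. Three $w$-edges leave $Z$ from each of them, so each has at most four other edges. But a vertex $v+\sigma$ has at least four $v$-edges, with equality only if $\sigma$ is a facet of $\lk(v)$. Therefore $z_1$ and $z_2$ are antipodal to $v$ in two different facets, and $z_1z_2$ is a $v$-edge. A face containing $v$, $z_1$ and $z_2$ would contain both facets, a contradiction.
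\end{proof}

\begin{proposition}\label{abc}
Let $\K$ be a $d$-dimensional cubical pseudomanifold with $d\geq3$ and $f_0(\K)<2^{d+2}$. Assume that $f_0(\K)<27$ if $d=3$, and that $\K$ is normal if $d=4$ and $f_0(\K)=63$. Then every vertex link is of type {\rm(a)}, {\rm(b)} or {\rm(c)}.
\end{proposition}
\begin{proof}
By Equation \eqref{star} and Lemma \ref{sixtythree}, Lemma \ref{smalllinks} applies to every link. Suppose that $d\geq4$ and $\lk(v)=\Sigma_d$. Let $G$ be the $(d-1)$-face spanned at $v$ by the directions in $W$. Note that in any $\Sigma_k$ with $k\geq3$, the set $W$ consists exactly of the vertices adjacent to all others.

If $u$ is a neighbor of $v$ in $G$, the link of the edge $uv$ is $\Sigma_{d-1}$. This is not a vertex link in a complex of type (a), (b) or (c). Hence $\lk(u)\cong\Sigma_d$, its set $W$ consists of the directions of $G$, and parallel transport along $uv$ matches the two paths $P$. By induction the same holds throughout $G$. The directions $p_1$ and $p_4$ lie in the two facets containing $G$, so the paths can be labeled consistently.

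Consider the vertices $u+\pi$, where $u\in G$ and $\pi$ is one of the eight faces of $P$, the empty face included. Given $u,u'\in G$, choose $x\in G$ antipodal in $G$ to neither. Then $u=x+D$ and $u'=x+D'$ for proper subsets $D,D'$ of $W$. Thus $u+\pi=x+(D\cup\pi)$ and $u'+\pi'=x+(D'\cup\pi')$, and these coincide only if $(u,\pi)=(u',\pi')$. So $f_0(\K)\geq8\cdot2^{d-1}$, a contradiction.
\end{proof}

\section{Pseudomanifolds with Few Vertices}\label{classification}

Throughout this section $d\geq3$. Adapting a term from \cite{BB98}, we call a $d$-dimensional cubical pseudomanifold \textit{almost simple} if every strong component of every vertex link is of type (a) or (b). Proposition \ref{models} below extends the description of almost simple spheres in \cite{BB98} to this class.

\begin{lemma}\label{classes}
The ridges of a facet $F$ of an almost simple pseudomanifold split uniquely into at most two classes, so that the intersection of two non-opposite ridges has degree $3$ if they are in the same class, and degree $4$ otherwise.
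\end{lemma}
\begin{proof}
At a vertex of $F$, the component of the link that contains $F$ is $\partial X*\partial Y$, where we allow $|X|=1$. A $(d-2)$-face at this vertex omits two directions of $F$. Its degree is $3$ if both lie in $X$ or both lie in $Y$, and is $4$ otherwise. Hence among three pairwise non-opposite ridges, an even number of pairs have degree $4$. The non-opposite pairs form the graph of the $d$-dimensional cross-polytope, which is connected and whose cycle space is generated by its triangles. The lemma follows.
\end{proof}

Call a direction of $F$ \textit{mixed} if the two ridges transversal to it are in different classes. For a direction lying in a ridge $R$, this can be read from the degrees of the $(d-2)$-faces of $R$. The answer is therefore the same in both facets containing $R$. In $\M(A,B)$, the class of the ridge $a\cap b\cap c$ of the facet $a\cap b$ is given by whether $c\in A$ or $c\in B$.

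Let $\M$ and $\K$ be almost simple, with $\M$ possibly infinite, and let $\mc S$ be a set of facets of $\M$. A \textit{development} on $\mc S$ assigns to each $F\in\mc S$ a degree-preserving isomorphism $\phi_F$ onto a facet of $\K$. We require that if $F,F'\in\mc S$ share a ridge, then $\phi_F$ and $\phi_{F'}$ agree on it and have different images.

\begin{lemma}\label{extend}
Let $F\notin\mc S$ be a facet of $\M$, and let $\mc R$ be the set of ridges that it shares with members of $\mc S$. Suppose that $\mc R$ contains two non-opposite ridges, and that for any two such ridges, all other facets around their intersection lie in $\mc S$. Then every development on $\mc S$ extends to $\mc S\cup\{F\}$.
\end{lemma}
\begin{proof}
For $R\in\mc R$, there is a unique isomorphism $\phi^R$ from $F$ to a facet of $\K$ that continues the development across $R$. It preserves the degrees of the $(d-2)$-faces of $R$.

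Let $R,R'\in\mc R$ be non-opposite. The facets around $R\cap R'$ are carried, in order, around a cycle of the same length in $\K$. Hence $\phi^R=\phi^{R'}$. The non-opposite pairs connect $\mc R$, so all the maps $\phi^R$ are equal. Every ridge of $F$ meets $R$ or $R'$, so the degrees inside $R$ and $R'$ determine the classes of Lemma \ref{classes}. Thus the common map preserves all degrees.
\end{proof}

Call $\M(A,B)$ \textit{wide} if each of $A$ and $B$ has members in at least three opposite pairs.

\begin{proposition}\label{models}
Each strong component of an almost simple pseudomanifold is the image of a development on all facets of a complex $\M$, where $\M$ is one of the following:
\begin{enumerate}
\item $\partial C^{d+1}$;
\item a wide complex $\M(A,B)$;
\item $\partial(C^d\times J)$, for a possibly unbounded interval $J$ of length at least $2$.
\end{enumerate}
\end{proposition}
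\begin{proof}
A development on all facets of $\M$ has an image that is closed under crossing ridges. So it suffices to construct one that meets the given component.

If all degrees in the component are $3$, start with the facets through one vertex of $\partial C^{d+1}$, and add the others by Lemma \ref{extend}.

Otherwise some vertex $v$ has a link component $\partial X*\partial Y$ belonging to the given component, with $2\leq s:=|X|\leq t:=|Y|$. Here $t\geq3$. Each direction in $X\cup Y$ is mixed in all or in none of the corresponding facets that contain it. Index the coordinates of $C^{d+2}$ by $X\cup Y$, and let $c_i$ and $\bar c_i$ be the facets $x_i=0$ and $x_i=1$. Put $c_i$ in $A$ for $i\in X$, and in $B$ for $i\in Y$. Put $\bar c_i$ in the same class as $c_i$ exactly when $i$ is not mixed. Matching the directions at $0$ with those at $v$ gives a development on the facets of $\M(A,B)$ through $0$.

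List $A$ as $a_1,a_2,\ldots$ and $B$ as $b_1,b_2,\ldots$, with the members through $0$ first. We add the remaining facets $a_i\cap b_j$ along a linear extension of the product order on the pairs $(i,j)$. The ridges that $a_i\cap b_j$ shares with earlier facets are cut out by those $a_k$ ($k<i$) and $b_l$ ($l<j$) that are opposite to neither $a_i$ nor $b_j$. Call these \textit{available}. The second hypothesis of Lemma \ref{extend} is then automatic, and we need two available members that are not opposite.

If $i>s$ and $j>t$, then $d$ of the $c_k$ are available. If $i\leq s$ and $j>t$, then at least $t-1\geq2$ of $b_1,\ldots,b_t$ are available. If $i>s$ and $j\leq t$, the symmetric argument works when $s\geq3$.

Suppose that $s=2$ and some $y\in Y$ is mixed. Choose the lists so that $a_3=\bar c_y$ and $b_t=c_y$, and let $i>2$ and $j\leq t$. If $i=3$, then $a_1$ and $a_2$ are available. If $i>3$ and $j<t$, then two of $a_1,a_2,a_3$ are available. If $i>3$ and $j=t$, then all but at most one of $a_1,a_2,b_1,\ldots,b_{t-1}$ are available. So whenever $s\geq3$ or some $y\in Y$ is mixed, the development extends to all of $\M(A,B)$, and this complex is wide.

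In the remaining case $s=2$, and we may take $b_1,\ldots,b_{2d}$ to be the facets $c_y,\bar c_y$ with $y\in Y$. We can still add the facets $a_i\cap b_j$ with $i\leq2$ and $j\leq2d$. They form $(\partial C^d)\times[0,2]$, and their degrees are those in $\partial(C^d\times J)$ for a suitable $J\supseteq[0,2]$. We continue in both directions, choosing $J$ as we go.

Suppose that level $k$ has been reached. If the $(d-2)$-faces at that level have degree $3$, then $J$ ends at $k$, and Lemma \ref{extend} adds the facet $C^d\times\{k\}$. If they have degree $4$, continue the development across one ridge $G\times\{k\}$. All $(d-2)$-faces of this ridge have degree $4$, so the side ridges of the image of $G\times[k,k+1]$ lie in one class. Let $J$ end at $k+1$ if the ridge at level $k+1$ is also in this class, and let $J$ go on otherwise. The new map then preserves degrees. Lemma \ref{extend} adds the other facets of $(\partial C^d)\times[k,k+1]$, in any order in which each is adjacent to an earlier one.
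\end{proof}

The complexes $\M$ in Proposition \ref{models} are normal, so the development is given by a single map $\phi$ on vertices. A complex $\partial X*\partial Y$ is determined by one facet together with the degrees in that facet. Hence $\phi$ maps each $\lk(x)$ isomorphically onto a strong component of $\lk(\phi x)$. In particular $\phi$ is injective on each $\st(x)$, so
\begin{equation}\label{disjoint}
\phi x=\phi y\ \text{ and }\ x\neq y\quad\Longrightarrow\quad\st(x)\cap\st(y)=\emptyset.
\end{equation}
We can now prove the classification.

\begin{theorem}\label{main}
Let $\K$ be a $d$-dimensional cubical pseudomanifold. Suppose that either $d\geq4$ and $f_0(\K)<2^{d+2}$, or $d=3$ and $f_0(\K)<27$.
\begin{enumerate}
\item If $\K$ is normal, then it is isomorphic to some $\mc E_r$ or $\mc T_\gamma$.
\item If $\K$ is not normal, then either $f_0(\K)\geq2^{d+2}-4$, or $f_0(\K)=2^{d+2}-2^j$ with $3\leq j\leq d-2$. In the latter case $\K$ arises by identifying two $j$-faces, taken either from two disjoint copies of $\partial C^{d+1}$ or from the two ends of some $\M_{1,q,r}$.
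\end{enumerate}
\end{theorem}
\begin{proof}
There is nothing to prove if $d=4$, $f_0(\K)=63$ and $\K$ is not normal. Otherwise Proposition \ref{abc} applies, so $\K$ is almost simple. Write each strong component as $\phi(\M)$, as in Proposition \ref{models}. A non-simple vertex of $\M$ is mapped to a vertex with a link of type (b). Such a vertex lies in only one strong component of $\K$, and is not the image of a simple vertex.

\smallskip
\textit{Step 1: the possible models.} Let $\M=\partial(C^d\times J)$, and call the sets $C^d\times\{k\}$ \textit{layers}. The simple vertices are those in the layers at the endpoints of $J$. Two vertices whose layers are at most two apart lie in a common star. By \eqref{disjoint}, $\phi$ is injective on any three consecutive layers. If $J$ had an endpoint and length at least $4$, the first four layers would give $2^{d+2}$ distinct vertices, which is too many.

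If $J=\mathbb R$, then for the same reason $\phi(x,3)=\phi(y,0)$ for some $x$ and $y$. The resulting isomorphism of links preserves the two join factors, so it is induced by an automorphism $g$ of $\M$. We have $\phi g=\phi$ on one facet, and hence everywhere. Now $g$ cannot reverse $J$, since it would then exchange layers $1$ and $2$. So $g$ has the form $(z,k)\mapsto(\gamma z,k-3)$, and the component is $\mc T_\gamma$.

Every other component therefore has $\M=\M(A,B)$, where $\M$ is $\partial C^{d+1}$, $\mc E_d$, $\M_{1,1,d}$, or wide. In the first two cases $\phi$ is injective, by \eqref{disjoint}. In all cases,
\[
3(2^d-1)+(2^{d+1}-1)>2^{d+2},
\]
so \eqref{star} and \eqref{disjoint} show that $\phi$ can identify only simple vertices.

\smallskip
\textit{Step 2: several strong components.} Tubes and $\M_{1,1,d}$ have at least $2^{d+1}$ non-simple vertices. We claim that a wide $\M_{p,q,r}$ does too. The proportion of vertices of $C^{d+2}$ with $\alpha(x)\leq1$ is $0$ if $p\geq2$, is $2^{-q}$ if $p=1$, and is $(q+1)2^{-q}$ if $p=0$. As $p+q\geq3$, it is at most $1/4$ unless $p=0$ and $q\in\{3,4\}$. In those two cases it is $1/2$ and $5/16$, while the proportion with $\beta(x)\leq1$ is $0$ and at most $1/16$, respectively. The claim follows by symmetry.

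Suppose that $\K$ has more than one strong component. By Theorem \ref{klee}, none of them can have $2^{d+1}$ non-simple vertices. So each is $\partial C^{d+1}$ or $\mc E_d$, and its simple vertices are covered by two facets. Facets of different components share at most $2^{d-2}$ vertices, so two components share at most $2^d$. A component $\mc E_d$ would thus give $f_0(\K)\geq3\cdot2^d+2^{d+1}-2^d=2^{d+2}$. Hence all components are boundaries of cubes.

Let $S$ be the set of vertices common to two of them. Each $u\in S$ has a link of type (c), and so lies in a unique maximal common face, of dimension at most $d-2$. These faces partition $S$. Two vertices in different parts cannot share a facet in both components, so they are antipodal in one of the two cubes. Thus either $S$ is a single face, or each part misses at most two vertices of $S$ and $|S|\leq4$. In either case $|S|\leq2^{d-1}$, so three components would have more than $2^{d+2}$ vertices. There are therefore exactly two, and $f_0(\K)=2^{d+2}-|S|$, in accordance with the second statement.

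\smallskip
\textit{Step 3: one strong component.} We may assume that $\K=\phi(\M_{p,q,r})$. If $\phi$ is injective, then $f_0(\K)<2^{d+2}$ forces $p=0$ or $r=0$, and $\K$ is one of the $\mc E_r$. Suppose that $\phi$ is not injective. Then $\M$ is $\M_{1,1,d}$ or is wide, and so has a non-simple vertex $v$.

Distinct facets of $\M$ have distinct images. Otherwise, by crossing corresponding ridges, we would find that every facet has the same image as some other facet. For a facet through $v$, the other facet would also contain $v$, contrary to the injectivity of $\phi$ on $\lk(v)$. It follows that distinct ridges have distinct images. It also follows that the links of two identified vertices go to different strong components, so $\K$ is not normal. This proves the first statement.

A simple vertex $x$ lies in just one member of $A$, or in just one member of $B$. Call this member $c(x)$. Then $\st(x)$ is $c(x)$ with one vertex removed. So if $\phi x=\phi y$ and $x\neq y$, then $c(x)$ and $c(y)$ are opposite, by \eqref{disjoint}. There are three possibilities.
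\begin{enumerate}
\item[(i)] Both lie in $A$. Then $p=1$, and $x$ and $y$ lie in the two ends. The images of the ends meet in a face, so there are $2^j$ such pairs, with $j\leq\min\{r,d-2\}$.
\item[(ii)] Both lie in $B$. Symmetrically, $r=1$ and there are at most $2^p$ such pairs.
\item[(iii)] One lies in each class. Then $p=r=0$, and in suitable coordinates $x=e_i$ and $y=\mathbf 1-e_i$. There is only one such pair. Indeed, if $e_k$ and $\mathbf 1-e_k$ were also identified, then the facets $\{x_i=1,x_k=0\}$ and $\{x_i=0,x_k=1\}$ would have the same image.
\end{enumerate}
Assume that $p\leq r$. If $r\geq2$, then only (i) occurs, and $f_0(\K)=2^{d+2}-2^j$. If $r\leq1$, then $2^{d+2}-f_0(\K)$ is at most $2+1$ when $p=0$, and at most $2+2$ when $p=r=1$. This completes the proof.
\end{proof}

Both ranges in Theorem \ref{main} are as large as possible. The product of three $3$-cycles is a $3$-torus with $27$ vertices. For $a,b\geq2$ with $a+b=d$, the product $\partial C^{a+1}\times\partial C^{b+1}$ is a cubical $\mathbb S^a\times\mathbb S^b$ with $2^{d+2}$ vertices.

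\begin{corollary}\label{second}
Let $\K$ be a cubical pseudomanifold of dimension $d\geq3$ other than $\partial C^{d+1}$. Then $f_0(\K)\geq3\cdot2^d$, with equality if and only if $\K$ is $\mc E_d$ or a tube.
\end{corollary}
\begin{proof}
Theorem \ref{main} applies when $f_0(\K)\leq3\cdot2^d$, and the complexes in its second statement have more vertices than this.
\end{proof}

\begin{corollary}\label{spectrum}
Let $d\geq3$ and $n<2^{d+2}$. There is a $d$-dimensional cubical pseudomanifold with $n$ vertices if and only if
\[
2^{d+2}-n\in\{3\}\cup\{2^j:0\leq j\leq d+1\}\qquad\text{or}\qquad(d,n)=(3,27).
\]
\end{corollary}
\begin{proof}
Theorem \ref{main} excludes all other values. The difference $2^j$ with $j\geq1$ is attained by $\mc E_j$, and the difference $1$ by two boundaries of cubes sharing a vertex. For the difference $3$, identify the vertices $e_1$ and $\mathbf 1-e_1$ of $\mc E_0$. Their stars are disjoint, so the result is a cubical complex. The $3$-torus gives $n=27$.
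\end{proof}

\section{Gaps for Arbitrary Pure Complexes}\label{gaps}

By Corollary \ref{spectrum}, the ratios $f_0(\K)/2^d$ of pseudomanifolds accumulate at $4$ from below. The goal of this section is to show that they never accumulate from above. Only purity is needed. It cannot be dropped, as a cube together with an isolated vertex shows.

\begin{theorem}\label{wellorder}
For every real $x$ there is an $\varepsilon>0$ such that no pure cubical complex $\K$, of any dimension $d$, satisfies
\[
x2^d<f_0(\K)<(x+\varepsilon)2^d.
\]
Equivalently, the set of all ratios $f_0(\K)/2^{\dim\K}$ of pure cubical complexes is well-ordered.
\end{theorem}

Suppose, to the contrary, that $\K_1,\K_2,\ldots$ are pure of dimensions $d_1,d_2,\ldots$, and that the ratios $x_i=f_0(\K_i)/2^{d_i}$ decrease strictly to $x$. We will show that, in the limit, the facets assemble into finitely many larger cubes, and that these cubes bound $f_0(\K_i)$ exactly.

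Fix a nonprincipal ultrafilter on the set of indices $i$. From now on a vertex, facet, cube, vertex set or map is a sequence of such objects, one for each $i$. A statement about them holds if it holds for a set of indices in the ultrafilter. We write $V$ for the vertex set and $d$ for the dimension of $(\K_i)$. All other integers are independent of $i$. For a set $S$ of vertices, put
\[
\mu(S)=\lim|S_i|/2^{d_i},
\]
where the limit is taken along the ultrafilter. Then $\mu$ is finitely additive and $\mu(V)=x$. We say that $S$ is \textit{null} if $\mu(S)=0$, and write ``a.e.'' for ``outside a null set.''

In a cube of dimension $d+t$, call a face \textit{large} if it is not null, that is, if it is obtained by fixing finitely many coordinates. We need two facts about large faces.

\begin{enumerate}
\item[(F1)] Two large faces are disjoint or meet in a large face. A large face that is a.e.\ contained in another face is contained in it. Two embeddings of a large face into a cube, as a face, that agree a.e.\ are equal.
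\item[(F2)] An infinite sequence of large faces of the same codimension has a subsequence $G_1,G_2,\ldots$ that is a \textit{sunflower}. This means that its members arise from one face $G$, the \textit{core}, by fixing pairwise disjoint sets of coordinates. Any two members span $G$, some vertex lies in all members, and $\mu(G\setminus(G_1\cup\cdots\cup G_k))\to0$.
\end{enumerate}

For (F1), observe that a failure of the containment or of the equality affects at least half of the vertices. For (F2), apply the sunflower lemma \cite{ER} to the sets of fixed coordinates, and then make the values on the common coordinates constant. To obtain the common vertex, choose at index $i$ a vertex of $G_1\cap\cdots\cap G_k$, with $k\leq i$ as large as possible.

A \textit{chart} is a cube $Q$ of dimension $d+t$, for some $t\geq0$, together with a map $\phi_Q:Q\to V$ that is injective outside a null set. Note that $2^t\leq x$. Two charts $Q$ and $Q'$ are \textit{compatible} if either their images meet in a null set, or there are large faces $G\subseteq Q$ and $G'\subseteq Q'$ and an isomorphism $\theta:G\to G'$ such that
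\[
\phi_{Q'}\theta=\phi_Q\ \text{ a.e.\ on }G\qquad\text{and}\qquad\mu\big(\phi_Q(Q)\cap\phi_{Q'}(Q')\big)=\mu(G).
\]
By (F1), these data are unique. We write $G=G_{QQ'}$ and $\theta=\theta_{QQ'}$, and we write $q\sim\theta(q)$ for \emph{every} $q\in G$. If the images meet in a null set, we put $G_{QQ'}=\emptyset$.

\begin{lemma}\label{transitive}
On the disjoint union of a family of pairwise compatible charts, $\sim$ is an equivalence relation.
\end{lemma}
\begin{proof}
Only transitivity needs proof. Let $q'\sim q\sim q''$, in charts $Q'$, $Q$ and $Q''$. Then $H=G_{QQ'}\cap G_{QQ''}$ contains $q$, and so is a large face. The face $\theta_{QQ'}(H)$ is a.e.\ contained in $G_{Q'Q''}$, and $\theta_{Q'Q''}\theta_{QQ'}$ agrees a.e.\ on $H$ with $\theta_{QQ''}$. By (F1), both statements hold exactly. Hence $q'\sim q''$.
\end{proof}

Facets, with their inclusion maps, are charts. They are pairwise compatible because they intersect in faces, and two vertices of facets that are related by $\sim$ are equal in $V$. By Zorn's lemma, extend the family of all facets to a maximal family $\mc C$ of pairwise compatible charts. Write $Q\leq Q'$ if $G_{QQ'}=Q$, and call two charts \textit{equivalent} if each lies below the other. Since $t$ is bounded, every chart in $\mc C$ lies below a maximal one.

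\begin{lemma}\label{finite}
Up to equivalence, $\mc C$ has only finitely many maximal charts.
\end{lemma}
\begin{proof}
Suppose that $Q_1,Q_2,\ldots$ are inequivalent maximal charts. We will pass to subsequences freely, so assume that they all have dimension $d+t$. Fix an integer $k>2x$. Among any $k$ charts, two overlap in measure at least $1/k$, since otherwise their images would cover measure at least $k-\binom k2/k>x$. By Ramsey's theorem, we may assume that every $G_{Q_jQ_l}$ with $j\neq l$ has the same codimension $c\geq1$.

We first place the $Q_j$ in one cube. By (F2), we may assume that a vertex $o_1\in Q_1$ lies in all the faces $G_{Q_1Q_j}$. Let $o_j\in Q_j$ satisfy $o_j\sim o_1$. Regard $Q_j$ as the cube of subsets of the set $E_j$ of neighbors of $o_j$. Using Lemma \ref{transitive}, identify neighbors that are related by $\sim$. Then $G_{Q_jQ_l}$ is the cube of subsets of $E_j\cap E_l$, and $\theta_{Q_jQ_l}$ is the identity.

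The symmetric differences $E_j\triangle E_1$, for $j\geq2$, have $2c$ elements. Apply the sunflower lemma to them and discard $Q_1$. We obtain $E_j=E\triangle D_j$, where $E$ differs from $E_1$ in finitely many elements and the $D_j$ are pairwise disjoint finite sets. Since only finitely many elements have been changed, $E$ is again given by a sequence.

If $D_j\not\subseteq E$, then one half of $Q_j$ is disjoint from all the faces $G_{Q_jQ_l}$ with $l\neq j$. The images of these halves are pairwise a.e.\ disjoint and have measure at least $1/2$, so there are only finitely many. We may thus assume that $E_j=E\setminus D_j$, and then $|D_j|=c$. The $Q_j$ now form a sunflower whose core $Q$ is the cube of subsets of $E$.

Define $\phi_Q$ at index $i$ as follows. On a given vertex, use $\phi_{Q_j}$ for the least $j\leq i$ such that $Q_j$ contains the vertex, and use any value if there is no such $j$. For each fixed $j$, we have $\phi_Q=\phi_{Q_j}$ a.e.\ on $Q_j$. By compatibility, $\phi_Q$ is a.e.\ injective on every finite union of the $Q_j$. These unions exhaust $Q$ in measure, so $Q$ is a chart.

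We claim that $Q$ is compatible with every $Q'\in\mc C$. Let $S=\phi_Q^{-1}(\phi_{Q'}(Q'))$; we may assume that $S$ is not null. The face $G_j=G_{Q_jQ'}$ equals $S\cap Q_j$ a.e. The $Q_j$ are independent events of probability $2^{-c}$ in $Q$, so Bessel's inequality gives
\[
\mu(G_j)\longrightarrow2^{-c}\mu(S)>0.
\]
Put $\theta_j=\theta_{Q_jQ'}$ and $G_j'=\theta_j(G_j)$. By (F2), after passing to a subsequence and renumbering, the $G_j$ form a sunflower in $Q$ with core $G$, and the $G'_j$ form a sunflower in $Q'$ with core $G'$.

By Lemma \ref{transitive}, $\theta_j$ and $\theta_l$ agree on $G_j\cap G_l$ and map it onto $G'_j\cap G'_l$. The faces $G_1$ and $G_2$ meet and span $G$, and likewise $G_1'$ and $G_2'$ meet and span $G'$. So $\theta_1$ and $\theta_2$ extend to an isomorphism $\theta:G\to G'$. It extends every $\theta_j$, because $G_j\cap G_1$ and $G_j\cap G_2$ meet and span $G_j$. The finite unions of the $G_j$ exhaust $G$ in measure, and those of the $Q_j$ exhaust $Q$. Therefore $\phi_{Q'}\theta=\phi_Q$ a.e.\ on $G$, and $S=G$ a.e. This proves the claim.

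Since $\mc C$ is a maximal family, $Q\in\mc C$. But $Q$ lies strictly above each remaining $Q_j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wellorder}]
Let $Q_1,\ldots,Q_m$ represent the maximal charts, and let $X$ be the quotient of their disjoint union by $\sim$. Then
\[
|X|=\sum_{j=1}^m\Big|Q_j\setminus\bigcup_{l<j}G_{Q_jQ_l}\Big|.
\]
Inclusion--exclusion over finitely many large faces shows that $|X|=y2^d$ \emph{exactly}, for a number $y$ that does not depend on $i$. Moreover, $y$ is the measure of the union of the images of the $Q_j$, so $y\leq x$.

For each $i$ and each vertex $u$ of $\K_i$, choose a facet $F_u$ containing $u$. Among all $j\leq m$ and all embeddings $\iota$ of $F_u$ as a face of $Q_j$, choose one that maximizes the number of $w\in F_u$ with $\phi_{Q_j}(\iota w)=w$. Let $\psi(u)$ be the class of $\iota(u)$ in $X$. This defines a map $\psi:V\to X$.

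For any $u\in V$, the facet $F_u$ lies below some maximal chart. So the chosen embedding satisfies $\phi_{Q_j}\iota=\mathrm{id}$ a.e., and therefore $\iota=\theta_{F_uQ_j}$. Thus $u\sim\iota(u)$. If $\psi(u)=\psi(u')$, then Lemma \ref{transitive} relates $u\in F_u$ to $u'\in F_{u'}$, and so $u=u'$.

This holds for all sequences $u$ and $u'$, so $\psi$ is injective for a set of indices in the ultrafilter. For these indices $x_i\leq y\leq x$, which contradicts $x_i>x$.
\end{proof}

\begin{corollary}
Fix $c>0$. As $d\to\infty$, only $o(2^d)$ of the integers $n\leq c2^d$ are numbers of vertices of pure $d$-dimensional cubical complexes.
\end{corollary}
\begin{proof}
By Theorem \ref{wellorder}, the closure of the set of ratios in $[0,c]$ has a gap to the right of each of its points. It is therefore countable and compact. So it can be covered by finitely many intervals of arbitrarily small total length $\eta$, and these contain at most $\eta2^d+O(1)$ multiples of $2^{-d}$.
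\end{proof}

\end{document}
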